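# Two-loop effective potential and phases of scalar QED in AdS

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the two-loop effective potential of scalar QED with $N$ scalars in Euclidean AdS$_{d+1}$, exactly in the curvature and in a general $R_\xi$ gauge. The diagrams with vectors reduce to tadpoles and to the scalar sunset integrals of AdS$_{d+1}$ and AdS$_{d+3}$. We show that the two-loop vacuum energy is gauge independent. The renormalized potential is obtained in closed form in AdS$_3$ for all couplings, and in AdS$_4$ in the Coleman–Weinberg regime. As an application we find the gauge-independent next-to-leading corrections to the phase boundaries, including the critical radius in AdS$_3$ and the tricritical point in AdS$_4$.

## 1 Introduction

One-loop effective potentials in Anti-de Sitter (AdS) space have been studied since [2, 3], and the use of AdS as an infrared regulator goes back to [4]. Recent work includes large-$N$ studies of the $O(N)$ model [5], of scalar QED [6] and of its Chern–Simons extension [7]. Kakkar and Sarkar [1] computed the one-loop potential of scalar QED at finite $N$ and mapped its phases in AdS$_3$ and AdS$_4$. They checked the gauge independence of the vacuum energy at one loop and left open whether the Nielsen function is finite at the extremum. Later one-loop results cover Neumann scalars [8] and the induced photon mass [9].

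At two loops, the scalar sunset integral in AdS was computed in [10] and applied to the $O(N)$ potential in AdS$_3$ in [11]. Recurrences in the masses that isolate its poles were derived in [12], and vacuum integrals on spheres are treated in [13]. The two-loop free energy of conformal QED, with a massless photon, was found in [14]. To our knowledge the two-loop potential of a gauge theory in a Higgs background has not been computed in AdS. In flat space it is well known [15, 16, 17].

The purpose of this paper is to carry the zero-temperature analysis of [1] to two loops. As in flat space, we reduce the vector diagrams to scalar integrals. The main result is equation (3.12), which holds for any $d$, $N$, couplings and gauge parameter. It gives a gauge-independent two-loop vacuum energy, and Nielsen functions that are regular at the extremum. Its consequences for the phases are summarised below.

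**AdS$_3$:** The renormalized potential is given by digamma functions for all couplings. We obtain the first-order line to next-to-leading order. For a massless scalar the critical radius is $27\pi\lambda/16e^4$, with the correction (4.11) of relative order $\lambda/e^2$.

**AdS$_4$:** For $\lambda\sim e^4$ the renormalized potential is (4.14). We show that the two transitions in the radius found numerically in [1] are the only ones at leading order. We then correct the first-order line, and its tricritical endpoint (4.18), to two loops.

As in [1], a first-order transition means equality of vacuum energy densities. We do not extend the finite-temperature results of [1]. For generic couplings in AdS$_4$ we leave the answer in dimensionally regularized form.

The paper is organized as follows. Section 2 contains the setup, and section 3 the two-loop computation. In section 4 we study the phases and the gauge dependence. We conclude in section 5. The integrals are evaluated in appendices A and B.

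## 2 Basic setup for scalar QED

We set the AdS radius $L=1$ unless it is displayed, and start from

$$\mathcal L=\tfrac14F_{\mu\nu}F^{\mu\nu}+|(\partial_\mu+ieA_\mu)\phi^a|^2+m^2\phi^{a*}\phi^a+\tfrac\lambda4(\phi^{a*}\phi^a)^2,\qquad a=1,\dots,N. \tag{2.1}$$

Write $\phi^N=(v+h+i\chi)/\sqrt2$, so that $v=\sqrt2\phi_{cl}$ in the notation of [1]. The other scalars have $n=2N-2$ real components $\pi_j$. We add the gauge-fixing term $(\nabla\cdot A+\xi ev\chi)^2/2\xi$ and ghosts $\omega,\bar\omega$. The squared masses of $h$, $\pi_j$, $A_\mu$, $\omega$ and $\chi$ are respectively

$$H=m^2+\tfrac34\lambda v^2,\quad w=m^2+\tfrac14\lambda v^2,\quad z=e^2v^2,\quad c=\xi z,\quad X=w+c. \tag{2.2}$$

With $\rho^2=h^2+\chi^2+\pi^2$, the interactions are

$$\begin{aligned}\mathcal L_{int}={}&\tfrac{\lambda v}4h\rho^2+\tfrac\lambda{16}\rho^4+e^2vhA^2+\tfrac{e^2}2A^2\rho^2+\xi e^2vh\bar\omega\omega\\&+eA\cdot\Big[h\partial\chi-\chi\partial h+\sum_{j=1}^{N-1}(\pi_{2j-1}\partial\pi_{2j}-\pi_{2j}\partial\pi_{2j-1})\Big].\end{aligned} \tag{2.3}$$

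We take $z>0$, scalar masses above the Breitenlohner–Freedman bound, and Dirichlet conditions for all fields.

Let $\sigma$ be the geodesic distance, $u=\cosh\sigma$ and $s=u^2-1$. A dot denotes $d/du$. The scalar propagator obeys $(-\nabla^2+x)G_x=\delta$, so for $u>1$ it satisfies $s\ddot G_x+(d+1)u\dot G_x=xG_x$. It decays as $u^{-\Delta}$, where $\Delta=d/2+\nu_x$ and $\nu_x=\sqrt{d^2/4+x}$. The integral over one point is

$$\langle f\rangle=\Omega\int_1^\infty s^{(d-1)/2}f\,du,\qquad \Omega=\mathrm{vol}(S^d).$$

The scalar tadpole and sunset are

$$J_x=G_x(1)=\frac{\Gamma(\frac{1-d}2)}{(4\pi)^{(d+1)/2}}\frac{\Gamma(\Delta)}{\Gamma(\Delta+1-d)},\qquad I_{xyt}=\langle G_xG_yG_t\rangle. \tag{2.4}$$

We use dimensional regularization. Near $u=1$ a propagator is an analytic function plus $(u-1)^{(1-d)/2}$ times an analytic function. Radial integrals are continued in $d$. A delta function picks out the analytic parts of the factors that multiply it, and $\delta(0)=0$. At infinity the sunset integrands fall at least as $u^{-3d/2}$ while the volume grows as $u^d$, so there are no surface terms.

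Define $\hat z=z-d+1$. Up to a constant, the one-loop potential of [1] is

$$V_1=V_T(z)+\frac12\Big(\int^H+\int^X+\,n\int^w-\int^c\Big)J_x\,dx,\qquad V_T'(z)=\frac{d\,\hat z}{2z}J_{\hat z}. \tag{2.5}$$

## 3 Computation of two-loop diagrams for vectors

### 3.1 Propagators

In a frame parallel transported along the geodesic, an invariant bivector has two components $\mathsf B=(B_\perp,B_\parallel)$. The contraction of two bivectors is $\mathsf B\cdot\tilde{\mathsf B}=dB_\perp\tilde B_\perp+B_\parallel\tilde B_\parallel$. Primed indices refer to the second point. We need the longitudinal bivector $\mathsf L_x=\nabla_\mu\nabla_{\nu'}G_x$ and the Proca propagator $\mathsf P$ of Allen and Jacobson [18]. They can be written as

$$\mathsf L_x=\big(-\dot G_x,\ du\dot G_x-xG_x\big),\qquad \mathsf P=\frac1z\big(\hat zG_{\hat z}-u\dot G_{\hat z},\ d\,\dot G_{\hat z}\big). \tag{3.1}$$

To verify the second formula, contract the primed index with a fixed vector. This gives the one-form $P_\parallel\,\mathcal Y\,\mathrm d\sigma+P_\perp\sinh\sigma\,\mathrm d\mathcal Y$, where $\mathcal Y$ is an $l=1$ harmonic on $S^d$. By the equation for $G=G_{\hat z}$, its field strength is $\partial_\sigma G\,\sinh\sigma\,\mathrm d\sigma\wedge\mathrm d\mathcal Y$. The Proca equation then has the two components

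$$d\,\partial_\sigma G/\sinh\sigma=zP_\parallel,\qquad \partial_\sigma^2G+(d-1)\coth\sigma\,\partial_\sigma G=zP_\perp,$$

and both hold. The field strength has the flat-space singularity, which fixes the normalization.

As distributions, $\mathsf L_x$ and $z\mathsf P$ both contain the contact term $g_{\mu\nu'}\delta/(d+1)$, and $\nabla^\mu\mathsf P_{\mu\nu'}=-\nabla_{\nu'}\delta/z$. The $R_\xi$ propagator and the traces at coincident points are

$$\mathsf D=\mathsf P-\frac1z\mathsf L_c,\qquad \mathrm{tr}\,\mathsf L_x=-xJ_x,\qquad \mathrm{tr}\,\mathsf P=\frac{d\,\hat z}zJ_{\hat z}. \tag{3.2}$$

The last expression is the transverse trace of [1].

### 3.2 Reduction to scalar integrals

We use two rules:

$$\langle f_3\nabla f_1\cdot\nabla f_2\rangle=\tfrac12\langle f_1f_2\nabla^2f_3-f_1f_3\nabla^2f_2-f_2f_3\nabla^2f_1\rangle,\qquad \langle(\nabla^{\nu'}\delta)\,\nabla_{\nu'}G_x\,G_y\rangle=-xJ_xJ_y. \tag{3.3}$$

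The second follows from $\mathrm{tr}\,\mathsf L_x=-xJ_x$. Taking each $f_i$ to be a propagator or its primed derivative gives

$$\begin{aligned}
K_{xy;t}&\equiv\langle\nabla G_x\cdot\nabla G_y\,G_t\rangle=\tfrac12\big[(t-x-y)I_{xyt}-J_xJ_y+(J_x+J_y)J_t\big],\\
Q_{xy;t}&\equiv\langle\mathsf L_x\cdot\mathsf L_y\,G_t\rangle=\tfrac12\big[(t-x-y)K_{xy;t}-(xJ_x+yJ_y)J_t\big],\\
R_{xy;t}&\equiv-\langle\mathsf L_t^{\mu\nu'}\nabla_\mu G_x\nabla_{\nu'}G_y\rangle=\tfrac12\big[(x+t-y)K_{ty;x}+(yJ_y-tJ_t)J_x\big].
\end{aligned} \tag{3.4}$$

Diagrams with one Proca line bring in one further integral,

$$W_{xyt}=\langle s\,\dot G_x\dot G_y\dot G_t\rangle=-4\pi^2(d+1)\,I^{(d+2)}. \tag{3.5}$$

Here $I^{(d+2)}$ is the scalar sunset of AdS$_{d+3}$ with the same three values of $\nu$. The second equality uses $\dot G^{(d)}=-2\pi G^{(d+2)}$ and $\mathrm{vol}(S^{d+2})=2\pi\Omega/(d+1)$. It is the counterpart of the flat-space dimension shift [19].

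Only $P_\parallel$ contributes when $\mathsf P$ is contracted with two gradients. This and one integration by parts give

$$-z\langle\mathsf P^{\mu\nu'}\nabla_\mu G_x\nabla_{\nu'}G_y\rangle=d\,W_{xy\hat z},\qquad z\langle\mathsf P\cdot\mathsf L_x\,G_y\rangle=d\,W_{xy\hat z}-xJ_xJ_y. \tag{3.6}$$

**One vector and two scalars.** The current two-point function is

$$\Pi_{xy}=G_x\mathsf L_y+G_y\mathsf L_x-\nabla G_x\nabla'G_y-\nabla G_y\nabla'G_x .$$

Its contraction with $\mathsf P$ follows from (3.6). Its contraction with $\mathsf L_c$ is $Q_{cx;y}+Q_{cy;x}+2R_{xy;c}$. Combining the two,

$$z\langle\mathsf D\cdot\Pi_{xy}\rangle=4d\,W_{xy\hat z}-(x+y)J_xJ_y-(x-y)^2I_{xyc}-(x-y-c)J_xJ_c-(y-x-c)J_yJ_c. \tag{3.7}$$

**Two vectors and one scalar.** Squaring the components in (3.1) gives the identity

$$z^2\,\mathsf P\cdot\mathsf P=\mathsf L_{\hat z}\cdot\mathsf L_{\hat z}-d(d-1)(\nabla G_{\hat z})^2+(d-1)\hat z^2G_{\hat z}^2+2\hat zJ_{\hat z}\,\delta. \tag{3.8}$$

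The last term is the difference of the contact terms, $2(z\,\mathrm{tr}\,\mathsf P-\mathrm{tr}\,\mathsf L_{\hat z})\delta/(d+1)$. Every term on the right is reduced by (3.4). Thus $Y\equiv z^2\langle\mathsf P\cdot\mathsf P\,G_H\rangle$ is

$$\begin{aligned}Y={}&\Big[\tfrac14(H-2z)^2+(d-1)z^2-\tfrac12(d-1)(d-2)H-d(d-1)z\Big]I_{H\hat z\hat z}\\&+\tfrac14\big[H-2z-2(d-1)^2\big]J_{\hat z}(2J_H-J_{\hat z})+\hat zJ_{\hat z}J_H.\end{aligned} \tag{3.9}$$

Including the longitudinal part of $\mathsf D$,

$$z^2\langle\mathsf D\cdot\mathsf D\,G_H\rangle=Y-2\big(d\,W_{Hc\hat z}-cJ_HJ_c\big)+Q_{cc;H}. \tag{3.10}$$

### 3.3 The two-loop potential

Let $\Sigma=J_H+J_X+nJ_w$. The one-particle irreducible two-loop graphs built from (2.3) sum to

$$\begin{aligned}V_2={}&\tfrac\lambda{16}\big[\Sigma^2+2(J_H^2+J_X^2+nJ_w^2)\big]-\tfrac{\lambda^2v^2}{16}\big[3I_{HHH}+I_{HXX}+nI_{Hww}\big]+\tfrac{e^2}2\Sigma\,\mathrm{tr}\,\mathsf D\\&+\tfrac12\xi^2e^4v^2I_{Hcc}-e^4v^2\langle\mathsf D\cdot\mathsf D\,G_H\rangle-\tfrac{e^2}2\langle\mathsf D\cdot\Pi_{HX}\rangle-\tfrac{ne^2}4\langle\mathsf D\cdot\Pi_{ww}\rangle.\end{aligned} \tag{3.11}$$

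We insert (3.2), (3.7) and (3.10), and use $\lambda v^2=2(H-w)$. The result is

$$\boxed{\begin{aligned}v^2V_2={}&\tfrac18(H-w)\big[\Sigma^2+2(J_H^2+J_X^2+nJ_w^2)\big]-\tfrac14(H-w)^2\big[3I_{HHH}+I_{HXX}+nI_{Hww}\big]\\
&+\tfrac d2\hat zJ_{\hat z}\Sigma-Y+2d\,(W_{Hc\hat z}-W_{HX\hat z})-n\big(d\,W_{ww\hat z}-\tfrac12wJ_w^2\big)\\
&+\big(Hc-\tfrac14H^2-\tfrac12c^2\big)I_{Hcc}+\tfrac12(H-X)^2I_{HXc}\\
&+\tfrac12(H+X)J_HJ_X-\tfrac12XJ_HJ_c+\tfrac12(X-H)J_XJ_c+\tfrac14(H-2c)J_c^2 .\end{aligned}} \tag{3.12}$$

This is the bare two-loop potential, exact in the curvature. By (3.5) it contains only scalar integrals, which are known for arbitrary masses and dimension [10].

## 4 Effective potentials and phases of scalar QED theories

Radiative transitions occur when the vector loop competes with the tree potential. Following [20, 17], we take $e^2$ small with $z=O(1)$, $m^2=O(e^2)$ and $\lambda=O(e^4)$. Define

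$$g=\frac{e^2}{\mathcal N},\qquad A=\frac{m^2}{2g},\qquad B=\frac{\lambda}{16ge^2},\qquad \mathcal N=\begin{cases}4\pi,&d=2,\\16\pi^2,&d=3,\end{cases} \tag{4.1}$$

and expand in $g$ at fixed $A$, $B$ and $z$. An $l$-loop graph with only gauge vertices is of order $g^{l-1}$, and the scalar self-couplings are of higher order.

The masses $H$ and $w$ are $O(g)$. Since zero lies above the Breitenlohner–Freedman bound, the propagators can be Taylor expanded in them, and the resummation needed in flat space [17] does not arise. We work in the Landau gauge and return to general $\xi$ in section 4.3. Expanding (2.5) to first order in $H$ and $w$, and setting $H=w=c=0$ in (3.12), we find $\mathcal NV=U_0+gU_1+\cdots$ with

$$\begin{aligned}U_0&=Az+Bz^2+\mathcal NV_T,\\ U_1&=\mathcal NJ_0\big[2NA+4(N+1)Bz\big]+\mathcal N^2\big[F_1+(N-1)F_2\big].\end{aligned} \tag{4.2}$$

Here

$$F_1=d\,J_{\hat z}J_0-d\,\hat z\,I_{0\hat z\hat z}-\frac{z+(d-1)^2}{2z}J_{\hat z}^2,\qquad F_2=\frac dz\big(\hat zJ_{\hat z}J_0-2W_{00\hat z}\big). \tag{4.3}$$

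We set $d=2-2\epsilon$ or $d=3-2\epsilon$ and subtract poles at fixed $L$. Each loop carries the $\overline{\rm MS}$ factor $(\mu^2e^\gamma/4\pi)^\epsilon$, where $\gamma$ is Euler's constant.

### 4.1 AdS$_3$

Here $J_x=-\nu_x/4\pi$ with $\nu_x=\sqrt{1+x}$, and $\nu_{\hat z}=M\equiv\sqrt z$. For three lines, let $S_1,S_2,S_3$ be the elementary symmetric polynomials in $\nu_1,\nu_2,\nu_3$. We also define

$$\Lambda=\sum_i\nu_i^4-2\sum_{i<j}\nu_i^2\nu_j^2,\qquad \bar\psi(S)=\psi(S/2)+\frac1S,\qquad \varrho=\frac12+\ln\frac{\mu L}2 .$$

In appendix A we obtain

$$\begin{aligned}16\pi^2I&=\frac1{4\epsilon}+\varrho-\psi\Big(\frac{S_1+1}2\Big),\\
128\pi^2W&=\Lambda\Big[\frac1{4\epsilon}+\varrho-\bar\psi(S_1)\Big]+\tfrac14S_1^4-2S_2^2+S_1^2-4S_2 .\end{aligned} \tag{4.4}$$

The first integral is known [10, 11]. Substituting into (3.12), the poles combine into

$$\frac{1}{64\pi^2\epsilon}\Big\{\frac{v^2}2\Big[(N+1)\big(\lambda e^2-\tfrac14\lambda^2\big)-(N+3)e^4\Big]+2Ne^2(m^2+1)\Big\}. \tag{4.5}$$

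This is local and independent of $\xi$. For $N=1$ and $\lambda=4\lambda_3$, the square bracket is the flat-space coefficient $-4e^4+8\lambda_3e^2-8\lambda_3^2$ of the mass divergence [21].

Finite terms also arise when a pole multiplies the $\epsilon$ dependence of $d$ or of $\hat z=z-1+2\epsilon$. The renormalized two-loop potential for all couplings and all $\xi$ is therefore (3.12) at $d=2$, with the replacements

$$\begin{aligned}16\pi^2I&\to\varrho-\psi\big(\tfrac{S_1+1}2\big),\\
16\pi^2d\,W_{xy\hat z}&\to\tfrac14\Big[\Lambda\big(\varrho-\tfrac14-\bar\psi(S_1)\big)+\tfrac14S_1^4-2S_2^2-2S_2+2z\Big],\\
Y&\to Y+\frac{H+6z-2z^2}{64\pi^2}.\end{aligned} \tag{4.6}$$

**Phases.** In the regime (4.1) this gives

$$U_0=2M+AM^2-\tfrac23M^3+BM^4, \tag{4.7}$$

$$\begin{aligned}U_1={}&-2NA-4(N+1)BM^2+2M-2-2(M^2-1)\big[\varrho-\psi(1+M)\big]\\&+(N-1)\Big\{\tfrac32(M-1)-\tfrac12(M^2-4)\big[\varrho-\psi(1+\tfrac M2)\big]\Big\}.\end{aligned} \tag{4.8}$$

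The Coulomb vacuum needs a separate evaluation, because a massless photon in AdS$_3$ is infrared sensitive [6]. At $v=0$ the $hA^2$ vertex is absent, and each of the $N$ scalars contributes the graphs that make up $F_2$. We regulate these with a photon mass. The massless limit is finite, and

$$U_1^C=-2NA+N\big[2(\varrho+\gamma)-\tfrac32\big]. \tag{4.9}$$

The limit $M\to0$ of (4.8) is lower than this by $1/2$. The difference comes from the last term of $F_1$, which vanishes at $z=0$ for $d>2$ but not for $d=2$. Thus the expansion about the Higgs background is not uniform near the one-loop cusp at $M=0$, and we use it only for $M\gg g$.

At leading order the two vacua coexist when $U_0=\partial_MU_0=0$ at some $M>0$. On this line $U_0=BM'(M'-M)^2(M'+2/BM^2)$ as a function of the field $M'$, so both vacua are global minima. The shift of the position of the minimum does not affect its energy at order $g$. The first-order line is therefore

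$$B=\frac{3+M^2}{3M^3},\qquad A=\frac M3-\frac3M-g\,\frac{U_1(M)-U_1^C}{M^2}. \tag{4.10}$$

Each $B>0$ corresponds to exactly one $M$.

For $m^2(\mu)=0$ the leading solution is $M=3$, $B=4/27$, and the correction is $\delta B=-g(U_1-U_1^C)/81$. Restoring the radius, $B=\pi\lambda/4e^4L$ and $g=e^2L/4\pi$. This gives

$$L_c=\frac{27\pi\lambda}{16e^4}\Big\{1+\frac{9\lambda}{256e^2}\Big[\frac{145}6+(N-1)\Big(\frac{35}6-5\ln2\Big)-\frac92(N+3)(\varrho+\gamma)\Big]+\cdots\Big\}, \tag{4.11}$$

where $\varrho$ is evaluated at the leading value of $L_c$. The expansion parameter at the transition is $g=27\lambda/64e^2$. The first-order transition found in [1] is thus under perturbative control when $\lambda\ll e^2$.

### 4.2 AdS$_4$

Define $\nu=\sqrt{z+1/4}$, $\eta=\nu+1/2$ and

$$\begin{gathered}\ell=2\psi(\eta)-\ln\mu^2L^2,\qquad \ell_0=2\psi(2)-\ln\mu^2L^2,\\
b=\psi'\big(\tfrac\eta2\big)-\psi'\big(\tfrac{\eta+1}2\big),\qquad T=\sum_{k=0}^\infty\frac{\psi'(\eta+k)+\psi'(\eta+k+1)}{\eta+k}.\end{gathered} \tag{4.12}$$

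Primes on $U_0$ denote $z$ derivatives. The renormalization is carried out in appendix B. The leading term is fixed by $U_0(0)=0$ and

$$U_0'=A+2Bz+\tfrac12\big[3(z-2)\ell-z-4\big]. \tag{4.13}$$

The next-to-leading term is

$$U_1=4\ell_0\,(zU_0''+NU_0')+f_1+(N-1)f_2, \tag{4.14}$$

where

$$\begin{aligned}f_1={}&\big(\tfrac52z^2-11z+6\big)\ell^2-\big(\tfrac{31}3z^2-\tfrac{26}3z-24\big)\ell+\tfrac{71}6z^2-11z+8\\&-\frac{6z(z-2)}\nu\big[(\ell+2)\psi'(\eta)+T\big],\\
f_2={}&\tfrac14(z-2)(z-12)\big(\ell^2+\tfrac{\pi^2}3-b\big)-\big(\tfrac43z^2-\tfrac{17}3z-24\big)\ell+\tfrac{19}{12}z^2-\tfrac{11}2z+8 .\end{aligned} \tag{4.15}$$

There are three checks on this result.

- All nonlocal poles cancel against the flat-space one-loop counterterms and the curvature mass counterterm.
- At $z=0$ we have $b=\pi^2/3$, so $f_1=f_2$. The Coulomb energy is then proportional to $N$, as it must be.
- For $N=1$ and $L\to\infty$, $U_1\to z^2(\frac52\ell^2-\frac{31}3\ell+\frac{71}6)$ with $\ell=\ln(e^2v^2/\mu^2)$. This is the Landau-gauge two-loop Coleman–Weinberg potential [17].

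**Phases.** The derivative $U_0'''$ is the convergent trace of the cube of the transverse resolvent, times a positive constant. It is therefore positive. Hence

$$\varphi(z)=\frac{U_0(z)}z-A=\int_0^1U_0'(\tau z)\,d\tau-A$$

is strictly convex. It grows at infinity, and $\varphi'(0)=U_0''(0)/2$.

At leading order the Coulomb vacuum is a global minimum exactly when $A\ge-\min_{z\ge0}\varphi$. The minimizer $z_c$ is unique, and it is positive exactly when $U_0''(0)<0$. The transition is first order in that case and continuous otherwise. The two-loop first-order line is

$$A_c(B)=-\varphi(z_c)-g\,\frac{U_1(z_c)-U_1(0)}{z_c}. \tag{4.16}$$

The leading term $-\min\varphi$ is a maximum of linear functions of $B$, so the leading-order Coulomb region in the $(A,B)$ plane is convex. In the massless theory, varying $L$ is equivalent by (4.13) to moving along the straight line $(A+3\ln L^2,\ B-\frac34\ln L^2)$. There are therefore at most two transitions. The subtraction and coupling chosen in [1] correspond to $A=5$, $B=1/4$ in our scheme, so the two transitions found there are the only ones.

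The first-order line ends at a tricritical point, where the $z$ and $z^2$ terms of the potential both vanish. Choose $\mu L=e^{-\gamma}$, so that $\ell_0=2$, and write $\zeta_k=\zeta(k)$. We use

$$\begin{gathered}\ell=2\zeta_2z-2(\zeta_2+\zeta_3)z^2+\cdots,\qquad T=3\zeta_3-\tfrac{11}2\zeta_4z+\cdots,\\ b=2\zeta_2-6\zeta_3z+\big(6\zeta_3+\tfrac{21}2\zeta_4\big)z^2+\cdots .\end{gathered}$$

The expansion of $T$ follows from Euler's sums $\sum_kk^{-2}\sum_{j\le k}j^{-1}=2\zeta_3$ and $\sum_kk^{-3}\sum_{j\le k}j^{-1}=\frac54\zeta_4$. We obtain $U_0'''(0)=18\zeta_2+12\zeta_3$ and

$$\begin{aligned}f_1&=8+\big(96\zeta_2+72\zeta_3-11\big)z+\big(\tfrac{71}6-\tfrac{452}3\zeta_2-324\zeta_3+48\zeta_4\big)z^2+\cdots,\\
f_2&=8+\big(48\zeta_2+36\zeta_3-\tfrac{11}2\big)z+\big(\tfrac{19}{12}-\tfrac{110}3\zeta_2-105\zeta_3-3\zeta_4\big)z^2+\cdots.\end{aligned} \tag{4.17}$$

At the leading-order tricritical point, the first term of (4.14) starts as $4(N+2)U_0'''(0)z^2$. The tricritical point is therefore

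$$\begin{aligned}\frac{8\pi^2m^2L^2}{e^2}={}&2-g\,(N+1)\big(48\zeta_2+36\zeta_3-\tfrac{11}2\big),\\
\frac{\pi^2\lambda}{e^4}={}&\frac{\pi^2}2+\frac14-g\Big[\tfrac{71}6+\tfrac{196}3\zeta_2-180\zeta_3+48\zeta_4\\&\qquad\qquad+(N-1)\big(\tfrac{19}{12}+\tfrac{106}3\zeta_2-57\zeta_3-3\zeta_4\big)\Big].\end{aligned} \tag{4.18}$$

The correction can be sizeable. For $N=1$ and $e=0.6$, a value used in [1], it lowers the tricritical $m^2$ by about a quarter.

### 4.3 Gauge dependence

**Vacuum energy.** Suppose first that $m^2<0$ and that the symmetry is broken at tree level. Then $w=0$, $X=c$ and $H=-2m^2$. Expanding the extremum in loops, as in [22], the two-loop vacuum energy is

$$\mathcal E_2=V_2-\frac{(\partial_vV_1)^2}{2H}.$$

From (2.5),

$$v\,\partial_vV_1=\Theta+\tfrac12HJ_c,\qquad \Theta=\tfrac12H(3J_H+nJ_0)+d\,\hat zJ_{\hat z}. \tag{4.19}$$

In (3.12) the two $W$ terms that contain $c$ cancel. The total coefficient of $I_{Hcc}$ is

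$$-\tfrac14H^2+Hc-\tfrac14H^2-\tfrac12c^2+\tfrac12(H-c)^2=0.$$

The remaining terms that depend on $c$ add up to $\frac12\Theta J_c+\frac18HJ_c^2$. This is exactly the $c$ dependence of $(v\,\partial_vV_1)^2/2H$. Hence, for every $d$ and $N$,

$$\begin{aligned}v^2\mathcal E_2={}&\tfrac H8\big[(J_H+nJ_0)^2+2J_H^2+2nJ_0^2\big]-\tfrac{H^2}4\big(3I_{HHH}+nI_{H00}\big)\\&+\tfrac d2\hat zJ_{\hat z}(J_H+nJ_0)-Y-nd\,W_{00\hat z}-\frac{\Theta^2}{2H},\end{aligned} \tag{4.20}$$

which is independent of $\xi$.

**Nielsen functions.** We solve the identity $(\xi\partial_\xi+C\partial_v)V=0$ of [23] for $C$ order by order. Since the tree potential has derivative $wv$,

$$C_1=\frac{c}{2v}\,\frac{J_c-J_{c+w}}{w},\qquad C_2=-\frac{\xi\partial_\xi V_2+C_1\partial_vV_1}{wv}. \tag{4.21}$$

The first is regular at $w=0$. For example, in AdS$_3$ it equals $c/[8\pi v(\nu_c+\nu_X)]$. The numerator of $C_2$ is analytic in $w$. At $w=0$ it equals $\xi\partial_\xi\mathcal E_2$ by (4.19), and so vanishes. Thus neither function is singular at the extremum, for any $\xi\ge0$. This settles the question left in [1] through two loops.

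**Phase boundaries.** In the regime (4.1), set $H=w=0$ and $X=c$ in (3.12). The only term that still depends on $\xi$ is $d\,\hat zJ_{\hat z}J_c/2v^2$. The one-loop potential contributes $wJ_c/2$. Together they give

$$V^{(\xi)}-V^{(0)}=\frac{J_c-J_0}{2v}\,\partial_v\frac{U_0}{\mathcal N} \tag{4.22}$$

at next-to-leading order. A change of gauge is therefore the field redefinition $v\to v+(J_c-J_0)/2v$, which is regular at $v=0$. In AdS$_4$ its pole is linear in $v$ and is removed by the field renormalization. Such a redefinition leaves the values and the degeneracies of the extrema unchanged. It follows that (4.10), (4.11), (4.16) and (4.18) hold in every $R_\xi$ gauge.

## 5 Discussion

We have obtained the two-loop potential of scalar QED in AdS and the resulting corrections to its phase boundaries. The reduction rests on the form (3.1) of the Proca propagator and on the local identity (3.8). It would be natural to apply the same method to non-Abelian vertices and to Chern–Simons terms.

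Two problems need further ideas. In thermal AdS the three propagators of a sunset depend on different image distances, so the integrals are no longer radial. In AdS$_3$, the region $M\lesssim g$ near the cusp requires a resummation, which should connect with the logarithmic boundary flow discussed in [6].

## A Some details of the AdS$_3$ computation

Including the $\overline{\rm MS}$ factors, $\Omega^{-2}=[1+4\epsilon(\ln\mu+\gamma-1)]/16\pi^2+O(\epsilon^2)$. We split each integral at $\sinh\sigma=a\ll1$. In the outer region we set $d=2$ and use $G=e^{-\nu\sigma}/4\pi\sinh\sigma$. Powers of $a$ cancel between the two regions. From the inner region we therefore need only the term that is logarithmic at $d=2$.

For $I$, the inner region gives $\Omega^{-2}(d-1)^{-3}a^{4\epsilon}/4\epsilon$. The outer region gives $1/16\pi^2$ times

$$\int_a^\infty\frac{e^{-S_1\sigma}}{\sinh\sigma}\,d\sigma=-\ln2a-\gamma-\psi\Big(\frac{S_1+1}2\Big)+o(1).$$

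Their sum is the first line of (4.4).

For $W$, let $\Phi=-\Omega s^{(d+1)/2}\dot G_x$, so that

$$W=-\Omega^{-2}\int_0^\infty\frac{\Phi_1\Phi_2\Phi_3}{\sinh^{2d+1}\sigma}\,d\sigma .$$

The equation $\partial_\sigma^2\Phi-d\coth\sigma\,\partial_\sigma\Phi=x\Phi$ gives

$$\Phi=1-\frac{x\,s}{2(d-1)}-\frac{x(x+2d-4)\,s^2}{8(d-1)(3-d)}+\cdots.$$

There is also a series starting at $s^{(d+1)/2}$, which produces no logarithm. The coefficient of $s^2$ in $(1+s)^{-1/2}\Phi_1\Phi_2\Phi_3$ is

$$r=-\frac\Lambda8+\epsilon\Big(\sum_ix_i+\sum_{i<j}x_ix_j\Big)+O(\epsilon^2).$$

The inner region thus contributes $r[1/4\epsilon+\ln\mu a+\gamma-1]$ to $-16\pi^2W$.

With $\tau=\coth\sigma$, the outer integrand of $-16\pi^2W$ is $(\tau^2-1)\prod_i(\nu_i+\tau)\,e^{-S_1\sigma}$. We have

$$(\tau^2-1)\prod_i(\nu_i+\tau)=(\tau^2-1)q'(\tau)+S_1q(\tau)-\tfrac18\Lambda\tau,$$

$$q=\tfrac14(\tau^4+S_1\tau^3-1)+\big(\tfrac12S_2-\tfrac18S_1^2\big)(\tau^2-1)+\big(S_3-\tfrac14S_1-\tfrac12S_1S_2+\tfrac18S_1^3\big)\tau .$$

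The terms with $q$ form a total derivative. The outer integral is therefore

$$qe^{-S_1\sigma}\big|_{\sinh\sigma=a}+\tfrac18\Lambda\big[\ln2a+\gamma+\bar\psi(S_1)\big].$$

The $a^0$ term of the first piece is $-\frac7{32}S_1^4+\frac34S_1^2S_2-S_1S_3+\frac18S_1^2$. Adding the two regions and using $\Lambda=S_1^4-4S_1^2S_2+8S_1S_3$ gives the second line of (4.4).

## B Some details of the AdS$_4$ computation

We drop a factor $1/16\pi^2$ per loop and write $J=J_{\hat z}$. Until the poles have cancelled, $\nu$ and $\eta=\nu+\frac12$ take their $d$-dimensional values. From (2.4),

$$J=-\frac{zE}{\epsilon(1-\epsilon)},\qquad J_0=-\frac{2E_0}\epsilon,\qquad E=(\mu^2e^\gamma)^\epsilon\,\Gamma(1+\epsilon)\frac{\Gamma(\eta-\epsilon)}{\Gamma(\eta+\epsilon)}. \tag{B.1}$$

Here $E_0$ is $E$ at $\eta=2-\epsilon$. We have $E=1-\epsilon\ell+\cdots$ and $E_0=1-\epsilon\ell_0+\cdots$.

### B.1 The integral $I_{0\hat z\hat z}$

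We solve a recurrence in $\Delta$, of the kind studied in [12]. Let $G$ and $G_+$ be the propagators of dimensions $\Delta$ and $\Delta+1$, and put $\Delta_*=\Delta+1-d$. The Legendre recurrences are

$$s\dot G=\Delta_*G_+-\Delta uG,\qquad s\dot G_+=\Delta_*uG_+-\Delta G .$$

They imply $s(\dot G_+^2-\dot G^2)=\Delta_*^2G_+^2-\Delta^2G^2$, and hence

$$\tfrac12\nabla^2(G_+^2-G^2)=(2\nu+2)\Delta_*G_+^2-2\nu\Delta\,G^2-(J_+-J)\,\delta .$$

Multiply by the massless propagator $G_0$, integrate, and use $\Delta J=\Delta_*J_+$. Then $p(\Delta)=2\nu I_{0\hat z\hat z}/J$ satisfies

$$p(\Delta)-p(\Delta+1)=\Big(\frac1{\Delta_*}-\frac1\Delta\Big)\Big[\frac{J+J_+}2-J_0\Big]. \tag{B.2}$$

For $1<d<2$, $p$ vanishes at large $\Delta$, since the flat-space scaling gives $p=O(\Delta^{d-2})$. We sum (B.2) there and continue in $d$.

Below, $\sum$ runs over the shifts $\eta\to\eta+k$ with $k\ge0$, and a bar denotes the average of the values at $k$ and $k+1$. We need

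$$\Psi\equiv\psi(\Delta)-\psi(\Delta_*)=\frac{2\nu}z-2\epsilon\psi'(\eta)+O(\epsilon^3),\qquad \Delta\Delta_*=\eta^2-(1-\epsilon)^2 .$$

Since $\bar J=-(\eta^2-\epsilon^2)\bar E/[\epsilon(1-\epsilon)]$, the solution is

$$p=-J_0\Psi-\frac2\epsilon\Big[\sum\bar E+(1-2\epsilon)\sum\frac{\bar E}{\Delta\Delta_*}\Big]. \tag{B.3}$$

Now sum by parts, using $E-E_+=2\epsilon\bar E/\eta$. The first sum telescopes to $\sum\bar E=-\nu E/(1-2\epsilon)$. For the second we use

$$\Psi-\Psi_+=\frac{2(1-\epsilon)}{\Delta\Delta_*},\qquad \bar\Psi=\frac{\eta}{\Delta\Delta_*}+\frac\eta{\eta^2-\epsilon^2}-\epsilon\big[\psi'(\eta)+\psi'(\eta+1)\big]+O(\epsilon^3).$$

These give

$$2\sum\frac{\bar E}{\Delta\Delta_*}=\Psi E-2\epsilon\sum\frac{\bar E}{\eta^2}+2\epsilon^2T+O(\epsilon^3).$$

One more summation by parts gives $\sum\bar E/\eta^2=\psi'(\eta)E-\epsilon T+O(\epsilon^2)$. Substituting in (B.3), up to $O(\epsilon)$,

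$$I_{0\hat z\hat z}=-\frac{1}{\epsilon^2(1-\epsilon)}\Big[\frac{zE^2}{1-2\epsilon}+2EE_0-(1-2\epsilon)E^2\Big]+\frac{2z}\nu\big[(\ell-\ell_0+2)\psi'(\eta)+T\big]. \tag{B.4}$$

### B.2 The integral $W_{00\hat z}$

For a massless scalar $\dot G_0=-s^{-(d+1)/2}/\Omega$, so $W_{00\hat z}=\Omega^{-1}\int_1^\infty s^{-(d+1)/2}\dot G_{\hat z}\,du$. This is a Legendre integral. Equation (4.4) of [10], in our variables, reads

$$\int_1^\infty s^{j}\dot G\,du=-\frac{\Gamma(j+1)\,\Gamma(j+\frac{1-d}2)\,\Gamma(\frac\Delta2-j)\,\Gamma(\frac{\Delta+1}2)}{2\Omega\,\Gamma(\frac{d+1}2)\,\Gamma(\frac{\Delta+1-d}2)\,\Gamma(j+1+\frac{\Delta-d}2)} .$$

Set $j=-(d+1)/2$. Shift the arguments of the four gamma functions that contain $\Delta$ to the neighbourhood of $\eta/2$ and $(\eta+1)/2$, and expand using $\psi(\frac\eta2)+\psi(\frac{\eta+1}2)=2\psi(\eta)-2\ln2$. Up to $O(\epsilon)$,

$$W_{00\hat z}=-\frac{z\,[z-2d(d-1)]\,[z-2(d-2)^2]}{4\epsilon^2\,d(d-1)(d-2)}\,E^2\Big[1+\epsilon^2\Big(\frac{\pi^2}3-b\Big)\Big]. \tag{B.5}$$

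### B.3 Renormalization

Let

$$Z=\frac{d\,\hat z}{1-\epsilon}=3(z-2)+\epsilon(z+4)+\epsilon^2z+\cdots .$$

Then $V_T'=-ZE/2\epsilon$. Its pole is removed by $A\to A-3/\epsilon$ and $B\to B+3/4\epsilon$, which gives (4.13).

At the next order these shifts enter the $J_0$ term of (4.2). In addition, the one-loop factors $Z_{e^2}=1+Ng/3\epsilon$ and $Z_\phi=1+3g/\epsilon$ give $z\to z[1+(N+9)g/3\epsilon]$ inside $V_T$. Apart from pure poles that are polynomial in $z$, the result is

$$\begin{aligned}U_1={}&\epsilon^{-2}\big[\mathcal PE^2+\mathcal QEE_0+\mathcal RE-\mathcal Q_0E_0\big]+4\ell_0\big[NA+2(N+1)Bz\big]\\&-\frac{6z(z-2)}\nu\big[(\ell-\ell_0+2)\psi'(\eta)+T\big]+\frac{N-1}4(z-2)(z-12)\Big(\frac{\pi^2}3-b\Big).\end{aligned} \tag{B.6}$$

The coefficients are

$$\begin{aligned}\mathcal P&=Z\Big[\frac z{1-2\epsilon}-1+2\epsilon\Big]-\frac{z^2}{2(1-\epsilon)^2}-2z+(N-1)\frac{[z-2d(d-1)][z-2(d-2)^2]}{4(1-\epsilon)(1-2\epsilon)},\\
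\mathcal Q&=\frac{2dz}{1-\epsilon}+2NZ,\qquad \mathcal R=-\frac{N+9}6\,zZ .\end{aligned}$$

A subscript $k$ on these denotes the coefficient of $\epsilon^k$. The coefficient of $E_0$ in (B.6) is $12N-6(N+1)z$, which equals $-\mathcal Q_0$. The expansion of $\mathcal P$ is

$$\begin{aligned}\mathcal P_0&=\tfrac52z^2-11z+6+\tfrac14(N-1)(z-2)(z-12),\\
\mathcal P_1&=6z^2-3z-16+(N-1)\big(\tfrac34z^2-\tfrac72z-16\big),\\
\mathcal P_2&=\tfrac{27}2z^2-15z+8+(N-1)\big(\tfrac74z^2-\tfrac{15}2z+8\big).\end{aligned}$$

One finds $2\mathcal P_0+\mathcal Q_0+\mathcal R_0=0$. Therefore the poles $\ell/\epsilon$ and $\ell_0/\epsilon$ cancel, and so do the $O(\epsilon^2)$ terms of $\ln E$ and $\ln E_0$. The remaining poles are quadratic polynomials in $z$ and are subtracted. The finite part of the first term of (B.6) is

$$\mathcal P_0\ell^2+\mathcal Q_0\ell\ell_0-(2\mathcal P_1+\mathcal Q_1+\mathcal R_1)\ell-\mathcal Q_1\ell_0+\mathcal P_2+\mathcal Q_2+\mathcal R_2 .$$

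Since $d\ell/dz=\psi'(\eta)/\nu$, the terms of (B.6) that contain $\ell_0$ combine into $4\ell_0(zU_0''+NU_0')$. The rest is $f_1+(N-1)f_2$, which gives (4.14).

## References

1. A. Kakkar and S. Sarkar, "Partition functions for $U(1)$ vectors and phases of scalar QED in AdS," arXiv:2311.06045.
2. C. P. Burgess and C. A. Lütken, Phys. Lett. B **153** (1985) 137; T. Inami and H. Ooguri, Prog. Theor. Phys. **73** (1985) 1051.
3. R. Camporesi and A. Higuchi, Phys. Rev. D **47** (1993) 3339.
4. C. G. Callan and F. Wilczek, Nucl. Phys. B **340** (1990) 366.
5. D. Carmi, L. Di Pietro and S. Komatsu, "A study of quantum field theories in AdS at finite coupling," arXiv:1810.04185.
6. Ankur, D. Carmi and L. Di Pietro, "Scalar QED in AdS," arXiv:2306.05551.
7. D. Carmi and R. Ciccone, "Maxwell-Chern-Simons-Matter in AdS$_3$," arXiv:2610.30260.
8. B. Bishwakarma, A. Kakkar and S. Sarkar, "Neumann scalars in AdS: partition functions and phases," arXiv:2607.04417.
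9. Ankur, L. Di Pietro, V. Gorbenko, S. Komatsu and V. Sacchi, "Dressing and screening in Anti-de Sitter," arXiv:2601.04321.
10. S. L. Cacciatori, H. Epstein and U. Moschella, "Loops in Anti de Sitter space," arXiv:2403.13142.
11. A. Bonanno, S. L. Cacciatori and U. Moschella, "Effective potentials for de Sitter and anti de Sitter quantum fields," arXiv:2603.02140.
12. B. A. Bassett, S. Cacciatori and U. Moschella, "Finite spectral recurrences for loop integrals in de Sitter and Anti-de Sitter space," arXiv:2610.28183.
13. V. Lochab and F. Denef, "Higher-loop vacuum integrals on $S^D$," arXiv:2610.30489.
14. F. De Cesare and S. Giombi, "Conformal QED in AdS as a BCFT," arXiv:2607.19464.
15. C. Ford, I. Jack and D. R. T. Jones, Nucl. Phys. B **387** (1992) 373.
16. S. P. Martin and H. H. Patel, "Two-loop effective potential for generalized gauge fixing," arXiv:1808.07615.
17. A. Andreassen, W. Frost and M. D. Schwartz, "Consistent use of effective potentials," arXiv:1408.0287; see also J. S. Kang, Phys. Rev. D **10** (1974) 3455.
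18. B. Allen and T. Jacobson, Commun. Math. Phys. **103** (1986) 669.
19. O. V. Tarasov, Phys. Rev. D **54** (1996) 6479.
20. S. Coleman and E. Weinberg, Phys. Rev. D **7** (1973) 1888.
21. K. Kajantie, M. Karjalainen, M. Laine and J. Peisa, "Three-dimensional U(1) gauge+Higgs theory as an effective theory for finite temperature phase transitions," hep-lat/9711048.
22. H. H. Patel and M. J. Ramsey-Musolf, "Baryon washout, electroweak phase transition, and perturbation theory," arXiv:1101.4665.
23. N. K. Nielsen, Nucl. Phys. B **101** (1975) 173.
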